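\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\Km}{\mathscr{K}^-}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{On a fractional Nirenberg problem: the sharp flatness threshold for compactness of solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Nirenberg asked which functions $K$ on the round sphere $\Sn$ are scalar curvatures of conformal metrics. Existence criteria were found by Chang and Yang \cite{CY} for $n=2$ and by Bahri and Coron \cite{BC} for $n=3$. A priori estimates in low dimensions were obtained by Chang, Gursky and Yang \cite{CGY} and by Schoen and Zhang \cite{SZ}. In higher dimensions the theory depends on the order $\beta$ to which $K$ is flat at its critical points. Li \cite{Li95,Li96} treated $n-2\le\beta<n$, and Chen and Lin \cite{CL98,CL01} reached $\beta>(n-2)/2$ by the method of moving planes.

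The same question can be asked for the curvature attached to the conformally covariant operator $P_\sigma$ of order $2\sigma$ (see \cite{GZ}). Throughout the paper
\[
n\ge2,\qquad 0<\sigma<\frac n2,\qquad m=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},
\]
and the equation is
\begin{equation}\label{main}
P_\sigma v=c(n,\sigma)Kv^p,\quad v>0\quad\text{on }\Sn,
\end{equation}
with $c(n,\sigma)=P_\sigma(1)$. Let $\nu$ be the normalized volume measure of $\Sn\subset\R^{n+1}$. The operator $I=c(n,\sigma)P_\sigma^{-1}$ is given by
\[
If(x)=\frac1{c_0}\int_{\Sn}\Big(\frac{2}{|x-x'|}\Big)^{2m}f(x')\,\ud\nu(x'),
\]
where $c_0$ is determined by $I1=1$. By a solution of \eqref{main} we mean a positive continuous function with $v=I(Kv^p)$.

Jin, Li and Xiong \cite{JLX1,JLX2} proved compactness of the set of solutions, and an existence criterion, for $0<\sigma<1$ and $n-2\sigma<\beta<n$. They extended these results to all $\sigma$ in \cite{JLX3}. The endpoint $\beta=n-2\sigma$ was studied by Li, Tang, Wang and Zhou \cite{LTWZ}, and by Li, Tang and Zhou \cite{LTZ1,LTZ2} for Morse functions. For $\beta\le n-2\sigma$, Abdelhedi, Chtioui and Hajaiej \cite{ACH} obtained existence results from the theory of critical points at infinity. Jin and Yang \cite{JY} proved local estimates under flatness conditions when $\sigma\ge1$. We are not aware of a compactness theorem for general $\sigma$ when $\beta<n-2\sigma$.

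In this paper we treat all $\sigma\in(0,n/2)$ and all $\beta\in(1,\infty)$, and we show that the exact threshold is $(n-2\sigma)/2$.

The \emph{chart at} $a\in\Sn$ is the stereographic identification of $\Sn$ with $\R^n\cup\{\infty\}$ in which $a$ is the origin. In any chart $\ud\nu=c_n(1+|y|^2)^{-n}\ud y$.

\begin{defn}
A positive function $K\in C^1(\Sn)$ satisfies $(F)$ if for every critical point $q$ there are $\beta=\beta(q)>1$ and $Q\in C^1(\R^n)$, homogeneous of degree $\beta$ and with $\nabla Q\ne0$ off the origin, such that in the chart at $q$
\[
\nabla K(y)=\nabla Q(y)+o(|y|^{\beta-1})\quad\text{as }y\to0 .
\]
It satisfies $(F')$ if moreover, at every critical point, $Q(y)=\sum_{j=1}^na_j|y_j|^\beta$ after a rotation, and the number $b_q$ defined by
\[
-K(q)\,b_q=\begin{cases}
\frac\beta n\int Q\,\ud\nu&\text{if }\beta<n,\\[1mm]
c_n\int_{|y|=1}Q\,\ud S&\text{if }\beta=n,\\[1mm]
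c_n\int_{\R^n}(K(y)-K(0))|y|^{-2n}\,\ud y&\text{if }\beta>n
\end{cases}
\]
is not zero. We then put $\Km=\{q:b_q>0\}$ and $i(q)=\#\{j:a_j<0\}$.
\end{defn}

Under $(F)$ there are finitely many critical points. The expansion of $\nabla K$ may equally be required in geodesic normal coordinates. For $\beta\le n$, $b_q$ is a negative multiple of $\sum_ja_j$. Hence the functions in \cite[Theorem 1.2]{JLX1} satisfy $(F')$.

For critical points $q\ne q'$ set
\[
\theta_q=\frac{m}{\min\{\beta(q),n\}},\qquad \alpha_q=K(q)^{-\frac1{p-1}},\qquad G_{qq'}=c_0\Big(\frac2{|q-q'|}\Big)^{2m}.
\]

\begin{defn}
A nonempty set $S\subset\Km$ is \emph{admissible} if $\theta_q+\theta_{q'}\ge1$ for all distinct $q,q'\in S$. A pair $\{q,q'\}$ is \emph{resonant} if $\theta_q+\theta_{q'}=1$ and neither $\beta(q)$ nor $\beta(q')$ equals $n$. For admissible $S$ and $s\in[0,\infty)^S$ let
\[
E_S(s)=\sum_{q\in S}\theta_q\alpha_q^2b_q\,s_q-\sum_{\substack{\{q,q'\}\subset S\\ \text{resonant}}}\alpha_q\alpha_{q'}G_{qq'}\,s_q^{\theta_q}s_{q'}^{\theta_{q'}},
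\]
and let $\lambda(S)$ be the minimum of $E_S$ over the simplex $\sum_qs_q=1$.
\end{defn}

If $S$ contains no resonant pair, then $\lambda(S)>0$ automatically.

\begin{thm}\label{thmA}
Let $K$ satisfy $(F')$. Suppose that
\[
\beta(q)>\frac{n-2\sigma}{2}\quad\text{for every }q\in\Km,
\]
and that $\lambda(S)\ne0$ for every admissible $S$. Then there is $C=C(n,\sigma,K)$ such that $1/C\le v\le C$ for all solutions of \eqref{main}. For $R>C$, the Leray--Schauder degree of $v\mapsto v-I(Kv^p)$ on $\{v\in C(\Sn):1/R<v<R\}$ equals
\begin{equation}\label{degree}
-1+\sum_{\substack{S\text{ admissible}\\ \lambda(S)>0}}(-1)^{\#S-1+\sum_{q\in S}(n-i(q))}.
\end{equation}
In particular, \eqref{main} has a solution if this number is not zero.
\end{thm}

There is no upper bound on $\beta$, and no lower bound other than $\beta>1$ outside $\Km$. When $K\in C^{1,1}$, Schauder estimates \cite{JLX3} turn the conclusion into a $C^2$ bound. If all $\beta(q)>n-2\sigma$, only one-point sets are admissible, and for $\beta(q)<n$ we recover \cite[Theorem 1.2]{JLX1}. If all $\beta(q)=n-2\sigma$, then $\lambda(S)$ has the sign of the least eigenvalue of a matrix like those in \cite{Li96,LTWZ,LTZ2}. Blow up does occur near $\lambda(S)=0$ when $\sigma=1$; see \cite{Li96,LNW}.

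For $\sigma=1$ and without resonance, the a priori estimate is due to Chen and Lin \cite{CL01}, who allow more general $Q$. They also announced the degree formula, which Chtioui \cite{Ch} established for $\beta<n$. To our knowledge, the degree formula at resonance between unequal orders is new also for $\sigma=1$.

The energy estimate includes the endpoint and needs no condition on $Q$ beyond $(F)$.

\begin{thm}\label{thmB}
Suppose that $K$ satisfies $(F)$ with $\beta(q)\ge(n-2\sigma)/2$ at every critical point, or that $K$ satisfies $(F')$ with $\beta(q)\ge(n-2\sigma)/2$ on $\Km$. Then all solutions of \eqref{main} satisfy
\[
\|v\|_{L^{\frac{2n}{n-2\sigma}}(\Sn)}\le C(n,\sigma,K).
\]
\end{thm}

For $\sigma=1$ see \cite{CL98,CL01}. The bound in \cite[Theorem 1.3]{JLX1} requires flatness of order $n-2\sigma$ but permits non-isolated critical points. For such $K$, the examples of Wei and Yan \cite{WY} with $\sigma=1$ show that smaller orders can produce unbounded energy.

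Both of our thresholds are optimal, for every $\sigma$ and already for a single fixed $K$. (If $n\le2+2\sigma$, the thresholds impose no restriction.)

\begin{thm}\label{thmC}
Let $1<\beta\le(n-2\sigma)/2$. There is a function $K$ satisfying $(F')$, with order $\beta$ at every critical point and no resonant pair, for which \eqref{main} has a sequence of solutions $v_i$ such that
\begin{itemize}
\item[(i)] $\|v_i\|_{L^{2n/(n-2\sigma)}}\to\infty$, if $\beta<(n-2\sigma)/2$;
\item[(ii)] $\max v_i\to\infty$, if $\beta=(n-2\sigma)/2$.
\end{itemize}
If $\beta=2$, then $K$ is a quadratic polynomial in case (i) and is of class $C^2$ in case (ii).
\end{thm}

For $\sigma=1$, blow up with infinite energy was discovered by Chen and Lin \cite{CL99}. Taking $\beta=2$ in the three theorems gives the following.

\begin{cor}
Consider positive Morse functions $K\in C^2(\Sn)$ with $\Delta K\neq0$ at the critical points. If $n=2+2\sigma$, assume also that $\lambda(S)\ne0$ for all admissible $S$.

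If $n<4+2\sigma$, the set of solutions of \eqref{main} is compact. If $n=4+2\sigma$, it has bounded energy, but for some $K$ it is not compact. If $n>4+2\sigma$, the energy is unbounded for some quadratic polynomial $K$.
\end{cor}

The proofs use neither moving planes nor the theory of isolated simple blow up points. We rescale one bubble to the constant $1$ and normalize its center of mass, as in \cite{CY}. Since $t\mapsto t^p$ is convex, everything else in the solution then enters the equation as a \emph{nonnegative} remainder, which concentrates at one point. An $L^1$ estimate turns this into a balance law (Proposition \ref{balance}) that needs no information on the number or position of other bubbles. The degree is computed by counting the blow up solutions of a subcritical equation, following the strategy of \cite{SZ,Li96}; see also \cite{MM}.

Section \ref{s2} collects preliminaries. Section \ref{s3} contains the analysis of one bubble. In Section \ref{s4} we prove Theorem \ref{thmB} and the estimate in Theorem \ref{thmA}. Formula \eqref{degree} is proved in Section \ref{s5} and Theorem \ref{thmC} in Section \ref{s6}. Some integrals are computed in the Appendix.

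\section{Preliminaries}\label{s2}

Integrals and the norms $\|\cdot\|_r$ are taken with respect to $\nu$ unless another measure is shown. We write $A\sim B$ if $A/B$ lies between two positive constants.

\subsection{Conformal rescaling}

Fix a chart, and put
\[
X=(X',X_0)=\Big(\frac{2y}{1+|y|^2},\frac{|y|^2-1}{|y|^2+1}\Big),\qquad \e=X(\infty)=(0,1).
\]
The components of $X$ span the first spherical harmonics, and $\int X_jX_l=\delta_{jl}/(n+1)$. Integration by parts gives
\begin{equation}\label{parts}
\int fX=\frac1n\int(\nabla f,\ y\cdot\nabla f).
\end{equation}

Fix $1<r<\min\{2,n/(2m)\}$, with conjugate exponent $r'$. Then $I$ is compact from $L^1$ to $L^r$ and from $L^{r'}$ to $C(\Sn)$. Its eigenvalue on harmonics of degree $l$ is $\frac{\Gamma(l+m)\Gamma(n-m)}{\Gamma(l+n-m)\Gamma(m)}$. This is strictly decreasing in $l$ and equals $1/p$ for $l=1$. Hence $1-pI$ is invertible on the functions orthogonal to $X$, in $L^r$ and in $C(\Sn)$, and it has exactly one negative eigenvalue.

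For $z=(\xi,\mu)\in\R^n\times(0,\infty)$ and a function $v$ define
\[
\varphi_z(y)=\xi+\mu y,\qquad U_z(y)=\Big(\frac{\mu(1+|y|^2)}{\mu^2+|y-\xi|^2}\Big)^m,\qquad v^z=\frac{v}{U_z}\circ\varphi_z .
\]
We have $(v^z)^\zeta=v^{z\zeta}$, where $\varphi_{z\zeta}=\varphi_z\circ\varphi_\zeta$. Conformal covariance means that
\begin{equation}\label{cov}
\int fU_z^{p+1}=\int f\circ\varphi_z,\qquad \big(I(fU_z^p)\big)^z=I(f\circ\varphi_z).
\end{equation}
The family $\{U_z\}$ does not depend on the chart and is preserved by the maps $v\mapsto v^\zeta$. From $U_z=I(U_z^p)$ we get
\begin{equation}\label{Uprop}
\|U_z\|_r\le C\int U_z^p=C\int U_z,\qquad p\int U_zX=\int U_z^pX .
\end{equation}
Suppose $z\to(0,0)$ in the chart at $a$, and let $\xi$ also denote the corresponding point of $\Sn$. Then
\begin{equation}\label{Uasym}
U_z(x)\sim\frac{\mu^m}{(\mu+|x-\xi|)^{2m}},\qquad \frac{U_z(x)}{\mu^m}\to\Big(\frac2{|x-a|}\Big)^{2m},\qquad \frac{U_z^p}{\mu^m}\,\nu\rightharpoonup c_0\delta_a .
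\end{equation}

We use the following Liouville theorem \cite{CLO,Li04}. Let $u$ be a positive continuous solution of $u(y)=\int_{\R^n}u(y')^{p-\tau}|y-y'|^{-2m}\,\ud y'$ with $0\le\tau<p-1$. Then $\tau=0$, and $u$ is a constant multiple of $(\mu^2+|y-\xi|^2)^{-m}$ for some $(\xi,\mu)$.

\begin{lem}\label{normal}
If $\|w-1\|_1$ is small, there is a unique $\zeta=\zeta(w)$ near $(0,1)$ with $\int w^\zeta X=0$. It depends smoothly on $w\in L^1$, and
\[
\zeta(1+\psi)=(0,1)+\frac{n+1}{m}\int\psi X+O(\|\psi\|_1^2).
\]
\end{lem}

\begin{proof}
The integral $\int w^\zeta X=\int wU_\zeta^p\,(X\circ\varphi_\zeta^{-1})$ is linear in $w$ and smooth in $\zeta$. For $w=1$ and $\zeta=(0,1)+\eta$ we have $w^\zeta=1-m\eta\cdot X+O(|\eta|^2)$. Apply the implicit function theorem.
\end{proof}

\subsection{The equation near the constant solution}

\begin{lem}\label{linear}
There is $\delta>0$ with the following property. If $\|w-1\|_\infty\le\delta$, $\int wX=0$ and $w=I(w^p+g)$, then
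\[
\|w-1\|_\infty\le C\|g\|_{r'},\qquad\Big|\int gX\Big|\le C\|w-1\|_\infty\|g\|_1 .
\]
\end{lem}

\begin{proof}
Let $\phi=w-1$ and $N=w^p-1-p\phi$. Then $|N|\le C\phi^2$ and $(1-pI)\phi=I(N+g)$. Inverting $1-pI$ and absorbing $N$ gives $\|\phi\|_\infty\le C\|g\|_{r'}$ and $\|\phi\|_r\le C\|g\|_1$. Testing the equation with $X$ gives $\int gX=-\int NX$.
\end{proof}

\begin{lem}\label{inter}
Let $D\subset\Sn$ be measurable, $0\le\tau<p-1$, $\frac12\le w\le\frac32$ and $0\le k\le\Lambda$. Let $h\ge0$ satisfy
\[
h\le\Lambda\ \text{ on }D,\qquad h\ge1/\Lambda\ \text{ off }D,\qquad\|h\|_r\le\Lambda\|h\|_1 .
\]
Then $g=\one_Dk(w+h)^{p-\tau}-w^p$ satisfies $|g|\le C(\Lambda)\min\{1,|k-1|+h+\tau\}$. If $\Lambda$ is fixed and $\|w-1\|_\infty+\|k-1\|_1+\|h\|_1+\tau\to0$, then
\[
\|g-(k-1)-ph\|_1=o(\|k-1\|_1+\|h\|_1+\tau).
\]
\end{lem}

\begin{proof}
The first bound is immediate on $D$ and off $D$. For the second write
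\[
g=(k-1)w^{p-\tau}+(w^{p-\tau}-w^p)+k\big[\one_D(w+h)^{p-\tau}-w^{p-\tau}\big].
\]
The first two terms are $(k-1)(1+o(1))$ and $o(\tau)$. The bracket equals $(p-\tau)w^{p-1-\tau}h+O(h^r)$, both on $D$ and off $D$. Finally $\int h^r\le C\|h\|_1^r$, and $k(p-\tau)w^{p-1-\tau}\to p$ in $L^{r'}$.
\end{proof}

\subsection{Integrals of the curvature}

In a given chart set
\[
\kappa(z)=\Big\|\frac{K\circ\varphi_z}{K(\xi)}-1\Big\|_1,\qquad\Theta(z)=(\Theta',\Theta_0)=\int\Big(\frac{K\circ\varphi_z}{K(\xi)}-1\Big)X ,
\]
so that $|\Theta|\le\kappa$. At a critical point $q$ put
\[
\omega=\omega_q(\mu)=\begin{cases}\mu^\beta&\text{if }\beta<n,\\ \mu^n\log(1/\mu)&\text{if }\beta=n,\\ \mu^n&\text{if }\beta>n.\end{cases}
\]
Under $(F')$ let $A=\mathrm{diag}(\operatorname{sign}a_j)$. The next lemma is proved in the Appendix.

\begin{lem}\label{Kint}
Let $K$ satisfy $(F)$ and let $z\to(0,0)$ in the chart at $a$.
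\begin{itemize}
\item[(a)] $\kappa\le C\mu$. If $\nabla K(a)\ne0$, then $|\Theta'|\ge c\mu$.
\item[(b)] If $a=q$ is critical, then $\kappa\le C(\omega+\mu|\xi|^{\beta-1})$. If in addition $\omega=o(\mu|\xi|^{\beta-1})$, then $|\Theta'|\ge c\mu|\xi|^{\beta-1}$.
\item[(c)] Under $(F')$, if $a=q$ and $\mu|\xi|^{\beta-1}\sim\omega$, then $\Theta'\cdot A\xi\ge c|\xi|\omega$.
\item[(d)] Under $(F')$, if $a=q$ and $\mu|\xi|^{\beta-1}=o(\omega)$, then $\Theta_0=-(b_q+o(1))\omega$.
\end{itemize}
\end{lem}

\section{Local analysis near blow up points}\label{s3}

In this section and the next, $K$ satisfies $(F)$ and $v=v_i$ is a sequence of positive solutions of
\begin{equation}\label{sub}
v=I(Kv^{p-\tau}),\qquad 0\le\tau=\tau_i\to0 .
\end{equation}
We omit the index $i$ and pass to subsequences freely.

Define $\alpha(z)>0$ by $\alpha(z)^{p-1-\tau}K(\xi)\mu^{m\tau}=1$. By \eqref{cov}, $w=v^z/\alpha(z)$ satisfies
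\begin{equation}\label{frame}
w=I(k_zw^{p-\tau}),\qquad k_z(y)=\frac{K(\xi+\mu y)}{K(\xi)}\Big(\frac{1+|y|^2}{1+|\xi+\mu y|^2}\Big)^{m\tau}.
\end{equation}
Let $z\to(0,0)$. Then $c\le k_z\le C\min\{1+|y|^2,\mu^{-2}\}^{m\tau}$ and $k_z\to1$ in $L^{r'}$. By dominated convergence,
\[
k_z=\frac{K\circ\varphi_z}{K(\xi)}+m\tau\log(1+|y|^2)+o(\tau)\quad\text{in }L^1.
\]
Hence, by \eqref{parts},
\begin{equation}\label{kexp}
\|k_z-1\|_1\le\kappa(z)+C\tau,\qquad\int(k_z-1)X=\Theta(z)+\frac mn\tau\e+o(\tau).
\end{equation}

\begin{defn}
A \emph{bubble} of $v$ at $a\in\Sn$ is a sequence $z\to(0,0)$, in the chart at $a$, such that $w=v^z/\alpha(z)$ tends to $1$ locally uniformly in $\R^n$ and $\int wX=0$.
\end{defn}

Nothing is assumed about $w$ near $\infty$. Bubbles are found by the usual selection argument.

\begin{lem}\label{select}
Let $d=d_i$ be positive, uniformly bounded, $1$-Lipschitz functions on $\Sn$. If $\max d^{2\sigma}v^{p-1-\tau}\to\infty$, then there is a bubble $(\xi,\mu)$ with $\mu=o(d(\xi))$.
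\end{lem}

\begin{proof}
Let the maximum be attained at $\xi\to a$, and put $\mu=v(\xi)^{-(p-1-\tau)/2\sigma}$. Then $\mu=o(d(\xi))$, and $v\le Cv(\xi)$ within distance $d(\xi)/2$ of $\xi$. So the function $w$ in \eqref{frame} is locally bounded in $\R^n$, and $w(0)\to K(a)^{1/(p-1)}$. The kernel of $I$ is bounded below, so $\int k_zw^{p-\tau}\le Cw(0)\le C$.

It follows that $w$ converges locally uniformly and in $L^1$ to a function $\bar w\in L^p$ with
\[
\bar w=I(\bar w^p)+c(1+|y|^2)^m,\qquad c\ge0 .
\]
The last term comes from mass escaping to $\infty$. It does not belong to $L^p$ unless $c=0$. By the Liouville theorem $\bar w=U_\zeta$ for some $\zeta$. Replace $z$ by $z\zeta$, and then normalize it by Lemma \ref{normal}.
\end{proof}

The next proposition is the key estimate.

\begin{prop}\label{balance}
Let $z$ be a bubble. Put $N=w^{p-\tau}-1-(p-\tau)(w-1)\ge0$ and $\va=\int k_zN$. Then
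\begin{equation}\label{bal}
\tau+\va\le C\kappa(z),\qquad\Theta(z)=-\Big(\frac mn\tau+\va\Big)\e+o(\kappa(z)).
\end{equation}
\end{prop}

\begin{proof}
Write $k=k_z$, $\phi=w-1$ and $\varrho=\va+\|k-1\|_1$. Equation \eqref{frame} reads
\begin{equation}\label{phi}
(1-pI)\phi=I\Big(kN+(k-1)+\big((p-\tau)k-p\big)\phi\Big).
\end{equation}
Since $kN\ge0$, its $L^1$ norm is $\va$. Since $(p-\tau)k\to p$ in $L^{r'}$, the last term has $L^1$ norm $o(\|\phi\|_r)$. As $\phi$ is orthogonal to $X$, we obtain $\|\phi\|_r\le C\varrho$.

Testing \eqref{phi} with $X$ now gives
\[
\int kNX+\int(k-1)X=o(\varrho).
\]
Fix $R$. On $\{|y|\le R\}$ we have $N=o(|\phi|)$ uniformly, so $\int_{|y|\le R}kN=o(\varrho)$. On $\{|y|>R\}$ we have $|X-\e|\le2/R$. Letting $R\to\infty$, we get $\int kNX=\va\e+o(\varrho)$. By \eqref{kexp},
\[
\Theta+\Big(\frac mn\tau+\va\Big)\e=o(\va+\tau+\kappa).
\]
Since $|\Theta|\le\kappa$, both assertions follow.
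\end{proof}

\begin{prop}\label{location}
Every bubble $z$ is located at a critical point $q$ of $K$. It satisfies $\mu^\tau\to1$, $\alpha(z)\to\alpha_q$, $\mu|\xi|^{\beta-1}\le C\omega_q(\mu)$, and
\begin{equation}\label{excess}
\int_{\{v\ge2\alpha(z)U_z\}}\frac{v(x)^{p-\tau}}{(\mu+|x-\xi|)^{2m}}\,\ud\nu(x)\le C\,\frac{\omega_q(\mu)}{\mu^m}.
\end{equation}
Under $(F')$ we have moreover $q\in\Km$ and $\mu|\xi|^{\beta-1}=o(\omega_q(\mu))$.
\end{prop}

\begin{proof}
From $\tau\le C\kappa\le C\mu$ we get $\mu^\tau\to1$. By \eqref{bal}, $\Theta'=o(\kappa)$. Parts (a) and (b) of Lemma \ref{Kint} then show that the limit point is critical and that $\mu|\xi|^{\beta-1}\le C\omega$. Thus $\va\le C\kappa\le C\omega$.

Where $w\ge2$ we have $w^{p-\tau}\le CN$. By \eqref{cov}, the integral of $v^{p-\tau}U_z$ over $\{v\ge2\alpha(z)U_z\}$ is therefore at most $C\va$. With \eqref{Uasym} this gives \eqref{excess}.

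Under $(F')$, part (c) and $\Theta'=o(\omega)$ give $\mu|\xi|^{\beta-1}=o(\omega)$. Part (d) and \eqref{bal} then give $b_q\ge0$.
\end{proof}

\section{Estimates on the sphere and proofs of the a priori bounds}\label{s4}

\begin{prop}\label{upper}
Suppose $\max v\to\infty$. There are a nonempty set $S$ of critical points and one bubble $z_q=(\xi_q,\mu_q)$ at each $q\in S$ such that
\[
v\le C(W+\vartheta),\qquad\text{where}\quad W=\sum_{q\in S}U_{z_q},\quad\vartheta=\sum_{q\in S}\frac{\omega_q(\mu_q)}{\mu_q^m}.
\]
If $\beta(q)>m$ for all $q\in S$, then $v\le CW$.
\end{prop}

\begin{proof}
\emph{Step 1.} Lemma \ref{select} with $d\equiv1$ gives a first bubble. Suppose that bubbles $z_q$, $q\in S$, have been found at distinct points, and let
\[
d(x)=\min_{q\in S}(\mu_q+|x-\xi_q|).
\]
If $d^{2\sigma}v^{p-1-\tau}$ is unbounded, we obtain a new bubble $z'$ with $\mu'=o(d(\xi'))$. We claim that it is not located at a point $q\in S$.

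Suppose it is, and write $z=z_q$ and $\ell=|\xi-\xi'|\to0$. Then $\mu'=o(\mu+\ell)$. If $\ell\le C\mu$, then $v(\xi')\sim(\mu')^{-m}$ is much larger than $\mu^{-m}$, which is impossible because $z$ is a bubble. Hence $\mu+\mu'=o(\ell)$.

If $\beta(q)<n$, this contradicts the bounds $|\xi|\le C\mu$ and $|\xi'|\le C\mu'$ of Proposition \ref{location}. If $\beta(q)\ge n$, we may assume by symmetry that $\mu\le\mu'$. On the ball $B(\xi',\mu')$ we have $v\sim(\mu')^{-m}$, while $U_z\sim\mu^m\ell^{-2m}=o((\mu')^{-m})$. Since $n-mp=m$ and $n>2m$, \eqref{excess} yields
\[
(\mu')^m\ell^{-2m}\le C\omega_q(\mu)\mu^{-m}\le C\mu^m .
\]
This contradicts $\ell\to0$, and the claim is proved. The process therefore stops, and we arrive at
\begin{equation}\label{scaleinv}
d^{2\sigma}v^{p-1-\tau}\le C\quad\text{on }\Sn .
\end{equation}

\emph{Step 2.} Let $H=W+\vartheta$, and let $\Lambda=\max v/H$ be attained at $x$. Choose $q$ with $d(x)=\mu_q+|x-\xi_q|$. For $\eta\in(0,1/2)$ let $B$ be the ball of radius $\eta d(x)$ around $x$. On $B$ we have $d\sim d(x)$ and $H\sim H(x)$. By \eqref{scaleinv},
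\[
I(\one_BKv^{p-\tau})(x)\le C\eta^{2\sigma}\Lambda H(x).
\]
For $x'\notin B$ we have $\mu_q+|x'-\xi_q|\le(1+1/\eta)|x-x'|$. By \eqref{excess}, the part of $\Sn\setminus B$ where $v\ge2\alpha(z_q)U_{z_q}$ contributes at most $C(\eta)\vartheta$ to $v(x)$. The remaining part contributes at most $CI(U_{z_q}^p)(x)=CU_{z_q}(x)$. Hence $\Lambda\le C\eta^{2\sigma}\Lambda+C(\eta)$, and $\Lambda$ is bounded.

\emph{Step 3.} If all $\beta(q)>m$, then $\vartheta\to0$. Distinguishing the cases $W\ge\vartheta$ and $W<\vartheta$, we get $v^{p-\tau}\le C\sum_qU_{z_q}^p+o(1)v$. Thus $v\le CW+o(1)Iv$.

We also have $IU_z\le CU_z$. Indeed, for all $x,x'$, one of $|x-x'|$ and $\mu+|x'-\xi|$ is at least $\frac12(\mu+|x-\xi|)$, and the power $-2m$ of the other has bounded integral in $x'$. Consequently $\max v/W\le C+o(1)\max v/W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\tau=0$ and a sequence of solutions with $\max v\to\infty$. By the hypothesis and Proposition \ref{location}, $\beta(q)\ge m$ on $S$, so $\vartheta\le C$. Since $\int U_z^{p+1}=1$, Proposition \ref{upper} bounds $\int v^{p+1}$ along a subsequence. This proves the theorem.
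\end{proof}

We next compute the interaction of bubbles. Let $S$ be a set of critical points. For each $q\in S$ let $z_q\to(0,0)$ in the chart at $q$, with $\mu_q^\tau\to1$. Call a partition $(D_q)_{q\in S}$ of $\Sn$ \emph{adapted} if $U_{z_{q'}}\le CU_{z_q}$ on $D_q$ for all $q,q'$.

Given positive functions $v_q$, $q\in S$, put
\[
w_q=\frac{v_q^{z_q}}{\alpha(z_q)},\qquad h_q=\sum_{q'\ne q}\frac{v_{q'}^{z_q}}{\alpha(z_q)},\qquad g_q=(\one_{D_q}\circ\varphi_{z_q})\,k_{z_q}(w_q+h_q)^{p-\tau}-w_q^p .
\]
By \eqref{cov},
\begin{equation}\label{system}
\Big(I\big(\one_{D_q}K(\textstyle\sum_{q'}v_{q'})^{p-\tau}\big)\Big)^{z_q}=\alpha(z_q)\,I(w_q^p+g_q).
\end{equation}

\begin{lem}\label{forces}
Let the partition be adapted, and let $\frac12\le w_q\le\frac32$ for all $q$. Then $\|g_q\|_{r'}\to0$. If all $w_q$ tend to $1$ uniformly, then $\|g_q\|_1\le C\varrho_q$ and
\[
\int g_qX=\Theta(z_q)+\Big(\frac mn\tau+\sum_{q'\ne q}\frac{\alpha_{q'}}{\alpha_q}G_{qq'}(\mu_q\mu_{q'})^m\Big)\e+o(\varrho_q),
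\]
where $\varrho_q=\kappa(z_q)+\tau+\sum_{q'\ne q}(\mu_q\mu_{q'})^m$.
\end{lem}

\begin{proof}
Let $V=(U_{z_{q'}})^{z_q}$ with $q'\ne q$. By \eqref{cov} and \eqref{Uasym},
\[
\int V^p=\int V=\int U_{z_{q'}}U_{z_q}^p=(G_{qq'}+o(1))(\mu_q\mu_{q'})^m .
\]
On compact subsets of $\R^n$ we have $V^p=O((\mu_q\mu_{q'})^{mp})$. So the mass of $V^p$ concentrates at $\infty$, and \eqref{Uprop} gives $p\int VX=(\e+o(1))\int V$.

The function $h_q$ is comparable to the sum of the functions $V$. By \eqref{Uprop} and adaptedness, it satisfies the hypotheses of Lemma \ref{inter}. If all $w_q\to1$, then $h_q=(1+o(1))\sum_{q'}(\alpha_{q'}/\alpha_q)V$. Now apply Lemma \ref{inter} and \eqref{kexp}.
\end{proof}

From here to the end of Section \ref{s5} we assume the hypotheses of Theorem \ref{thmA}.

For admissible $S$, the function $E_S$ is homogeneous of degree one. It is convex, because weighted geometric means are concave. Hence
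\[
\mathcal E_S(s)=E_S(s)-\frac mn\sum_{q\in S}\theta_q\alpha_q^2\log s_q
\]
is strictly convex on $(0,\infty)^S$. If $\lambda(S)>0$, it has exactly one critical point $s^*=s^*(S)$, its minimum. If $\lambda(S)<0$, it is unbounded below and has no critical point. We shall use the identity
\begin{equation}\label{dE}
\frac{s_q\,\partial_qE_S(s)}{\theta_q\alpha_q^2}=b_qs_q-\sum_{q':\,\{q,q'\}\text{ resonant}}\frac{\alpha_{q'}}{\alpha_q}G_{qq'}s_q^{\theta_q}s_{q'}^{\theta_{q'}} .
\end{equation}

Note that $\mu^m=\omega_q(\mu)^{\theta_q}$ if $\beta(q)\ne n$, while $\mu^m=(\omega_q(\mu)/\log(1/\mu))^{\theta_q}$ if $\beta(q)=n$. Therefore, if $t\to0$, $\omega_q(\mu_q)/t\to s_q>0$ and $\omega_{q'}(\mu_{q'})/t\to s_{q'}>0$, then
\begin{equation}\label{trich}
\frac{(\mu_q\mu_{q'})^m}{t}\to\begin{cases}\infty&\text{if }\theta_q+\theta_{q'}<1,\\ s_q^{\theta_q}s_{q'}^{\theta_{q'}}&\text{if }\{q,q'\}\text{ is resonant},\\0&\text{otherwise}.\end{cases}
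\end{equation}

\begin{prop}\label{profile}
Suppose $\max v\to\infty$, and let $S$ and $z_q$ be as in Proposition \ref{upper}.
\begin{itemize}
\item[(i)] For any adapted partition let $v_q=I(\one_{D_q}Kv^{p-\tau})$. After replacing $z_q$ by $z_q\zeta_q$ with $\zeta_q\to(0,1)$, we have $w_q\to1$ uniformly and $\int w_qX=0$.
\item[(ii)] We have $\tau>0$, the set $S$ is admissible, $\lambda(S)>0$, and
\[
\omega_q(\mu_q)/\tau\to s_q^*,\qquad\mu_q|\xi_q|^{\beta(q)-1}=o(\tau).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Since $S\subset\Km$, we have $v\le CW$. So $v^{z_q}/\alpha(z_q)$ is bounded on $\varphi_{z_q}^{-1}(D_q)$, and it tends to $1$ in measure. On the complement of this set $\sum_{q'\ne q}(U_{z_{q'}})^{z_q}\ge c$, so the measure of the complement tends to $0$. Thus $w_q=I(f)$ with $f\to1$ in $L^{r'}$, and $w_q\to1$ uniformly. Lemma \ref{normal} gives $\zeta_q$. The replacement preserves the relation $\mu_q|\xi_q|^{\beta-1}=o(\omega_q(\mu_q))$.

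(ii) An adapted partition is obtained by letting $D_q$ be the set where $U_{z_q}$ is the largest. We have $\sum_qv_q=v$, so $w_q=I(w_q^p+g_q)$ by \eqref{system}. Lemma \ref{linear} gives $\int g_qX=o(\varrho_q)$. Write $\omega_q=\omega_q(\mu_q)$. Lemmas \ref{forces} and \ref{Kint} yield
\begin{equation}\label{reduced}
(b_q+o(1))\,\omega_q=\frac mn\tau+\sum_{q'\ne q}\frac{\alpha_{q'}}{\alpha_q}G_{qq'}(\mu_q\mu_{q'})^m,\qquad q\in S .
\end{equation}
In particular $\tau\le C\omega_q$ and $(\mu_q\mu_{q'})^m\le C\min\{\omega_q,\omega_{q'}\}$.

Let $t=\max_q\omega_q$, $s_q=\lim\omega_q/t$ and $J=\{q:s_q>0\}$. By \eqref{trich}, $J$ is admissible. If $q'\notin J$, then $(\mu_q\mu_{q'})^m=o(t)$. Dividing \eqref{reduced} by $t$ and using \eqref{dE}, we find
\[
s_q\,\partial_qE_J(s)=\frac mn\theta_q\alpha_q^2\lim\frac\tau t,\qquad q\in J .
\]
If $\tau/t\to0$, then $s$ is a critical point of $E_J$. By homogeneity $E_J(s)=0$, and by convexity $E_J\ge0$. So $\lambda(J)=0$, contrary to the hypothesis.

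Hence $\tau\sim t$, and $J=S$ because $\tau\le C\omega_q$. Dividing \eqref{reduced} by $\tau$ instead shows that $\lim(\omega_q/\tau)_{q}$ is a critical point of $\mathcal E_S$. This proves (ii).
\end{proof}

\begin{proof}[Proof of the a priori estimate in Theorem \ref{thmA}]
By Proposition \ref{profile}(ii), no sequence with $\tau=0$ blows up. So the solutions are bounded, and hence equicontinuous. Since $\max v\le\max K\cdot(\max v)^p$, we have $\max v\ge c$. Therefore $\int v^p\ge c$, and $v\ge c\int v^p\ge c$.
\end{proof}

\begin{rem}
The same proof extends \cite[Theorem 5.4]{JLX1}, where $Q$ is general. Let $K$ satisfy $(F)$ with $m<\beta(q)<n$ at all critical points and with no resonant pair of critical points. Assume that $\int\nabla Q(\xi_0+y)\,\ud\nu$ and $\int Q(\xi_0+y)\,\ud\nu$ never vanish simultaneously. For a bubble we may assume $\xi/\mu\to\xi_0$, and then $\Theta/\mu^\beta\to K(q)^{-1}\int Q(\xi_0+y)X$. This limit is not zero, by \eqref{parts} and Euler's identity. By \eqref{bal} it equals $-b\e$ with $b>0$. So \eqref{reduced} holds with $b$ in place of $b_q$, and the a priori estimate follows as above.
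\end{rem}

\section{The degree counting formula}\label{s5}

Let $T_\tau v=I(Kv^{p-\tau})$ and $\mathcal B=\{v\in C(\Sn):1/R<v<R\}$. A bounded sequence of solutions of \eqref{sub} has a subsequence converging to a solution of \eqref{main}. Hence, for small $\tau>0$, the fixed point index of $T_\tau$ on $\mathcal B$ equals the degree that we want to compute. We use the standard properties of the index, for which see \cite{GD}.

\medskip
\emph{Step 1: the total index of the positive fixed points of $T_\tau$ is $-1$.}
Fix $\tau\in(0,p-1)$ and consider $v=T_\tau v+t$ with $v\ge0$ and $t\ge0$. Integration gives $\int v\ge c(\int v)^{p-\tau}+t$, so $t\le C$. Also $\max v\le C$. Otherwise, rescaling at a maximum point as in Lemma \ref{select} would contradict the Liouville theorem for the exponent $p-\tau$.

Thus, in the cone of nonnegative functions, $T_\tau$ has index $0$ on large balls. It has index $1$ on small balls, by the homotopy $tT_\tau$, $0\le t\le1$. The nonzero fixed points are interior points of the cone, and Step 1 follows.

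\medskip
\emph{Step 2: localization of the fixed points outside $\mathcal B$.}
Let $S$ be admissible with $\lambda(S)>0$. For $q\in S$ define $\mu_q^*$ and $\rho_q$ by
\[
\omega_q(\mu_q^*)=\tau s_q^*,\qquad\mu_q^*\rho_q^{\beta(q)-1}=\tau .
\]
Both tend to $0$ with $\tau$, and $(\mu_q^*)^\tau\to1$. Put $z_q^*=(0,\mu_q^*)$ and
\[
\Omega_q=\{(\xi,\mu):\ |\xi|<\rho_q,\ \mu<1/2,\ s_q^*/2<\omega_q(\mu)/\tau<2s_q^*\}.
\]
Let $D_q$ be the set where $U_{z_q^*}$ is the largest of the functions $U_{z_{q'}^*}$, with ties broken arbitrarily.

This partition is adapted to every choice of $z_q\in\overline{\Omega_q}$. Indeed, if $\beta(q)<n$, then $\rho_q\sim\mu_q^*$ and $U_{z_q}\sim U_{z_q^*}$ on $\Sn$. If $\beta(q)\ge n$, then $\theta_q<1/2$. Every other $q'\in S$ then has $\beta(q')<2m$, so $\mu_{q'}^*=o(\mu_q^*)$. On a small fixed ball around $q$, both $U_{z_q}$ and $U_{z_q^*}$ dominate all the other bubbles. Outside this ball $U_{z_q}\sim U_{z_q^*}$.

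Fix a small $\delta>0$. Let $\mathcal O_q$ be the set of $v\in C(\Sn)$ for which there is $z\in\Omega_q$ such that $w=v^z/\alpha(z)$ satisfies
\[
\|w-1\|_\infty<\delta,\qquad\int wX=0 .
\]
This $z$ is unique. For if $z\zeta$ is another one, then $\max U_\zeta/\min U_\zeta\le1+C\delta$, so $\zeta$ is near $(0,1)$, and $\zeta=(0,1)$ by Lemma \ref{normal}. The same lemma shows that $\mathcal O_q$ is open and that $z=z(v)$ is smooth near $\overline{\mathcal O_q}$. On $\partial\mathcal O_q$ we have $z\in\partial\Omega_q$ or $\|w-1\|_\infty=\delta$.

Put $\mathcal O_S=\prod_{q\in S}\mathcal O_q$, and define
\[
\mathcal Av=\big(I(\one_{D_q}Kv^{p-\tau})\big)_{q\in S},\qquad\Sigma\big((v_q)_{q\in S}\big)=\sum_{q\in S}v_q .
\]
Then $T_\tau=\Sigma\mathcal A$. By Proposition \ref{profile}, for small $\tau$ every positive fixed point outside $\mathcal B$ belongs to $\mathcal A^{-1}(\mathcal O_S)$ for some such $S$. Conversely, a fixed point in $\mathcal A^{-1}(\mathcal O_S)$ is large near each point of $S$ and small away from $S$. So these sets of fixed points are disjoint from each other and from $\mathcal B$.

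We show in Step 3 that $\mathcal A\Sigma$ has no fixed point on $\partial\mathcal O_S$. By the commutativity of the index, the index of $\Sigma\mathcal A$ on $\mathcal A^{-1}(\mathcal O_S)$ then equals that of $\mathcal A\Sigma$ on $\mathcal O_S$.

\medskip
\emph{Step 3: decoupling.}
On $\overline{\Omega_q}$ let $F_q(z)=\big(A\xi/\rho_q,\ s_q^*-\omega_q(\mu)/\tau\big)$. Define a compact $C^1$ map $M_q$ on $\overline{\mathcal O_q}$ by
\[
(M_qv)^z=\alpha(z)\,I\big(w^p+(n+1)\tau F_q(z)\cdot X\big),\qquad z=z(v),\quad w=v^z/\alpha(z).
\]
We claim that for small $\tau$ the maps $(1-t)\mathcal A\Sigma+t\prod_qM_q$, $0\le t\le1$, have no fixed point on $\partial\mathcal O_S$.

Take a sequence of fixed points in $\overline{\mathcal O_S}$ with $\tau\to0$. By \eqref{system},
\[
w_q=I\big(w_q^p+(1-t)g_q+t(n+1)\tau F_q(z_q)\cdot X\big).
\]
By Lemmas \ref{forces} and \ref{linear}, all $w_q$ tend to $1$ uniformly. By Lemma \ref{Kint}(b), admissibility and \eqref{trich}, we have $\varrho_q\le C\tau$. Lemma \ref{linear} then gives
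\begin{equation}\label{homot}
(1-t)\int g_qX+t\tau F_q(z_q)=o(\tau).
\end{equation}

Suppose that $|\xi_q|\ge c\rho_q$ along a subsequence. By Lemmas \ref{forces} and \ref{Kint}(c), the scalar product of the left side of \eqref{homot} with $(A\xi_q/|\xi_q|,0)$ is at least $c\tau$. This is impossible, so $|\xi_q|=o(\rho_q)$.

Now Lemma \ref{Kint}(d) applies. Let $s_q=\omega_q(\mu_q)/\tau$. By \eqref{dE} and \eqref{trich}, the last component of \eqref{homot} becomes
\[
(1-t)\frac{s_q\,\partial_q\mathcal E_S(s)}{\theta_q\alpha_q^2}+t(s_q-s_q^*)=o(1).
\]
Multiply by $\theta_q\alpha_q^2(s_q-s_q^*)/s_q$ and sum over $q$. By strict convexity, $\nabla\mathcal E_S(s)\cdot(s-s^*)>0$ for $s\ne s^*$. Hence $s\to s^*$. So the fixed points do not lie on $\partial\mathcal O_S$, and the claim is proved.

\medskip
\emph{Step 4: the index of $M_q$.}
For small $\tau$, Lemma \ref{linear} shows that a fixed point of $M_q$ has $F_q(z)=0$ and $w=1$. So the only fixed point is $\alpha(z_q^*)U_{z_q^*}$.

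Write nearby functions as $v^{z_q^*}=\alpha(z_q^*)(1+\psi)$. By Lemma \ref{normal}, the derivative of $z(v)$ is $\dot z=\frac{n+1}m\mu_q^*\int\psi X$. The derivative of $\mathrm{Id}-M_q$ is
\[
\psi\mapsto(1-pI)\psi+(p-1)\nabla\log\alpha(z_q^*)\cdot\dot z-\frac{(n+1)\tau}{p}\big(DF_q(z_q^*)\dot z\big)\cdot X .
\]
This operator is block triangular. On the functions orthogonal to $X$ it is $1-pI$, which has one negative eigenvalue. Its block on the first harmonics is a positive multiple of $-DF_q=\mathrm{diag}(-A/\rho_q,\ \omega_q'/\tau)$. Hence the index of $M_q$ is $(-1)^{1+n-i(q)}$.

By Steps 1--4 and the product formula for the index,
\[
-1=\deg(\mathrm{Id}-T_0,\mathcal B,0)+\sum_{\substack{S\text{ admissible}\\ \lambda(S)>0}}\ \prod_{q\in S}(-1)^{1+n-i(q)} .
\]
This is \eqref{degree}, and the proof of Theorem \ref{thmA} is complete.\qed

\section{Proof of Theorem \ref{thmC}}\label{s6}

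Choose distinct numbers $c_1,\dots,c_n\in(1,1+1/n)$, put $c_{n+1}=0$, and define on $\Sn$
\[
f(x)=\frac{\sum_{j=1}^{n+1}c_j|x_j|^\beta}{\sum_{j=1}^{n+1}|x_j|^\beta}.
\]
(In this section $c_1,\dots,c_{n+1}$ always denote these numbers.) The function $f$ is homogeneous of degree $0$, and $\partial_jf=0$ exactly when $x_j=0$ or $f=c_j$. So its critical points are the $2(n+1)$ points $\pm e_l$ on the coordinate axes. In the chart at $\pm e_l$, the leading part of $f-c_l$ is $2^\beta\sum_{j\ne l}(c_j-c_l)|y_j|^\beta$. The sum of these coefficients is positive for $l=n+1$ and negative for $l\le n$. Thus, for small $t>0$, the function $1-tf$ satisfies $(F')$ with $\Km=\{\pm e_{n+1}\}$. There is no resonant pair, since all $\theta_q\ge1$.

We work in the chart at $-e_{n+1}$. Let $Q_0=2^\beta\sum_{j\le n}c_j|y_j|^\beta$ and $b=\int Q_0X_0>0$. The inversion $\iota(y)=y/|y|^2$ is the reflection in the equator. A function is called \emph{symmetric} if it is even in each of $x_1,\dots,x_{n+1}$.

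\subsection{Towers of bubbles}

Let $K$ be continuous and symmetric with $\|K-1\|_\infty\le\delta_1$. Take scales $\mu_j$, $|j|\le L$, with
\[
\mu_0=1,\qquad\mu_{-j}=1/\mu_j,\qquad\mu_{j+1}\le\delta_1\mu_j .
\]
Put $z_j=(0,\mu_j)$, and let $D_j$ be the set where $U_{z_j}$ is the largest. We have $U_{z_j}=(\cosh\log|y|/\cosh\log(|y|/\mu_j))^m$. Summing a geometric series, we get $\sum_lU_{z_l}\le CU_{z_j}$ on $D_j$. Here and below, constants do not depend on $L$.

Let $\mathcal Y$ be the set of families $\phi=(\phi_j)_{|j|\le L}$ of continuous functions, even in $y_1,\dots,y_n$, with
\[
\|\phi_j\|_\infty\le\delta,\qquad\int\phi_jX_0=0,\qquad\phi_{-j}=\phi_j\circ\iota .
\]
Define $w_j=1+\phi_j$, and define $v_j$ by $v_j^{z_j}=w_j$. Set $h_j=\sum_{l\ne j}v_l^{z_j}$, $k_j=K\circ\varphi_{z_j}$, and
\[
g_j=(\one_{D_j}\circ\varphi_{z_j})\,k_j(w_j+h_j)^p-w_j^p,\qquad\gamma_j=(n+1)\int(w_j^p+g_j)X_0 .
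\]
By symmetry, $\gamma_{-j}=-\gamma_j$ and $\gamma_0=0$. Let $\Phi_j$ be the solution orthogonal to $X$ of
\[
(1-pI)\Phi_j=I\big(w_j^p-1-p\phi_j+g_j-\gamma_jX_0\big).
\]

The function $h_j$ is comparable to $\sum_{l\ne j}U_{(0,\mu_l/\mu_j)}$. By \eqref{Uprop} and \eqref{Uasym}, as $\mu\to0$,
\begin{equation}\label{tower}
\int U_{(0,\mu)}=\int U_{(0,1/\mu)}=(c_0+o(1))\mu^m,\qquad p\int U_{(0,1/\mu)}X_0=(c_0+o(1))\mu^m .
\end{equation}
So Lemma \ref{inter} applies, and $\|g_j\|_{r'}$ is small when $\delta_1$ is small. We also have $\|\Phi_j\|_\infty\le C\delta^2+C\|g_j\|_{r'}$. Fix $\delta$ small, and then $\delta_1$ small. Then $\Phi$ is a compact map of $\mathcal Y$ into itself.

At a fixed point of $\Phi$ we have $w_j=I(w_j^p+g_j-\gamma_jX_0)$ and $\|\phi_j\|_\infty\le C\|g_j\|_{r'}$. By Lemmas \ref{linear} and \ref{inter}, if $\|k_j-1\|_1+\|h_j\|_1\to0$, then
\begin{equation}\label{mult}
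\frac{\gamma_j}{n+1}=\int(k_j-1+ph_j)X_0+o(\|k_j-1\|_1+\|h_j\|_1).
\end{equation}
If all $\gamma_j$ vanish, then $v_j=I(\one_{D_j}K(\sum_lv_l)^p)$ for each $j$. In that case $v=\sum_jv_j$ solves \eqref{main}.

\begin{lem}\label{miranda}
Let the scales depend continuously on a parameter $s$ in a product $J_1\times\dots\times J_L$ of compact intervals. Suppose that for each $j=1,\dots,L$, the number $\gamma_j$ is negative at every fixed point of $\Phi$ for which $s_j$ is one endpoint of $J_j$, and positive at every fixed point for which $s_j$ is the other endpoint. Then for some $s$ there is a fixed point with all $\gamma_j=0$.
\end{lem}

\begin{proof}
After reparametrizing, we may assume that $\gamma_j<0$ at the left endpoint. Let $\pi_j$ be the nearest point projection onto $J_j$. The map $(s,\phi)\mapsto\big((\pi_j(s_j-\gamma_j))_j,\Phi\big)$ has a fixed point by Schauder's theorem. The sign condition prevents $s_j$ from being an endpoint. Hence $\gamma_j=0$.
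\end{proof}

\subsection{The case $\beta<m$}

Take $K=1-tf$ and any $L\ge1$. For $s_j\in[b/(2c_0),2b/c_0]$ define the scales recursively by
\[
(\mu_j/\mu_{j-1})^m=s_j\,t\mu_j^\beta,\qquad j=1,\dots,L .
\]
Then $\mu_j/\mu_{j-1}=(s_jt\mu_{j-1}^\beta)^{1/(m-\beta)}\le(Ct)^{1/(m-\beta)}$. All of the following estimates hold as $t\to0$, uniformly in $L$, $j\ge1$ and $s$.

At a fixed point of $\Phi$, all $\phi_l$ tend to $0$ uniformly. We have $\|k_j-1\|_1\le Ct\mu_j^\beta$ and $\int(k_j-1)X_0=-(b+o(1))t\mu_j^\beta$. The terms of $h_j$ with $l\ne j-1$ have total $L^1$ norm $o(t\mu_j^\beta)$. For $l<j-1$ this follows from \eqref{tower}, and for $l>j$ it follows from $(\mu_{j+1}/\mu_j)^m\le Ct\mu_{j+1}^\beta$. By \eqref{tower} and \eqref{mult},
\[
\gamma_j=(n+1)\,t\mu_j^\beta\,\big(c_0s_j-b+o(1)\big).
\]
Hence there is one small $t$ for which Lemma \ref{miranda} applies for every $L$. The resulting solutions satisfy
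\[
\int v^{p+1}\ge\sum_j\int v_j^{p+1}\ge2^{-p-1}(2L+1).
\]
This proves (i). For $\beta=2$ we have $K=1-t\sum_jc_jx_j^2$.

\subsection{The case $\beta=m$}

Take $L=1$ and $\mu=\mu_1$. On symmetric functions $1-pI$ is invertible. Decreasing $\delta$ and $\delta_1$ if necessary, we see that
\[
\phi\mapsto(1-pI)^{-1}I\big(K(1+\phi)^p-1-p\phi\big)
\]
is a contraction of the $\delta$-ball of symmetric functions. This gives a symmetric solution $u_K$ of \eqref{main} with $\|u_K-1\|_\infty\le\delta$, which depends continuously on $K\in C(\Sn)$.

Assume that $|K(y)-1|\le C_0|y|^m$, and let $\mu\to0$. At a fixed point of $\Phi$ we have $w_0=I(Kw_0^p+\tilde g)$ with $|\tilde g|\le C\min\{1,h_0\}$. By the contraction property, $\|w_0-u_K\|_\infty\to0$. Next,
\[
h_1=U_{(0,1/\mu)}\cdot(w_0\circ\varphi_{z_1})+v_{-1}^{z_1},
\]
and the last term is $O(\mu^{2m})$ in $L^1$. The functions $u_K$ are equicontinuous, so $w_0\circ\varphi_{z_1}-u_K(0)\to0$ in $L^{r'}$. By \eqref{Uprop}, \eqref{tower} and \eqref{mult},
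\begin{equation}\label{mult2}
\frac{\gamma_1}{(n+1)\mu^m}=\frac1{\mu^m}\int(K(\mu y)-1)X_0+c_0u_K(0)+o(1).
\end{equation}
For fixed $C_0$ this holds uniformly in $K$. We now construct $K$ so that the right side changes sign infinitely often.

Let $B_0=c_0/b$ and $B\in[B_0/2,2B_0]$. Put $K=1-\Lambda f$, where $\Lambda$ is a function of $\rho=|y|$, invariant under $\iota$, with
\[
\Lambda(\rho)=t^{1-\eta(\rho)}B^{\eta(\rho)}\big(1+\zeta(\rho)\big)\qquad\text{for }\rho\le1 .
\]
The ingredients are chosen as follows.
\begin{itemize}
\item The numbers $t<B_0/2$ and $\rho_0$ are small, and $y\cdot\nabla f\ge\frac m2f>0$ for $0<|y|\le\rho_0$.
\item The smooth cutoff $0\le\eta\le1$ equals $1$ near $0$, vanishes for $\rho\ge\rho_0$, and satisfies $\rho|\eta'|\log(2B_0/t)\le m/8$.
\item The function $\zeta$ is smooth for $\rho>0$ and supported in $\{\eta=1\}$. It satisfies $|\zeta|\le1/2$ and $\rho|\zeta'|\le m/16$, and $|\zeta|+\rho|\zeta'|+\rho^2|\zeta''|\to0$ as $\rho\to0$.
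\end{itemize}
For all such $B$ and $\zeta$ we have $\|K-1\|_\infty\le\delta_1$ and $|K(y)-1|\le C_0|y|^m$ with a fixed $C_0$. Since $\rho|\Lambda'|\le\frac m4\Lambda$, there is no critical point in $0<|y|\le\rho_0$. So $K$ has the same critical points as $f$, and it satisfies $(F')$, with $Q=-BQ_0$ at the poles. If $m=2$, then $K\in C^2$.

Let $\zeta_l=(-1/2)^l$ for $l\ge1$. Suppose that $\zeta=\zeta_l$ on an interval $[\mu^{(l)}/R_l,\mu^{(l)}R_l]$. We have $\int|y|^m<\infty$, and \eqref{mult2} is uniform. So we can take first $R_l$ large and then $\mu^{(l)}$ small, independently of $B$ and of the other values of $\zeta$, in such a way that at $\mu=\mu^{(l)}$
\[
\Big|\frac{\gamma_1}{(n+1)\mu^m}-\big(c_0u_K(0)-bB-bB\zeta_l\big)\Big|<\frac{bB_0}2|\zeta_l| .
\]
Choose the $\mu^{(l)}$ decreasing so fast that some $\zeta$ with the listed properties takes all these values, and fix this $\zeta$.

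The continuous function $B\mapsto bB-c_0u_K(0)$ is negative at $B_0/2$ and positive at $2B_0$. Fix $B$ at a zero. Now $K$ is determined, and $\gamma_1$ has the sign of $-\zeta_l$ at $\mu=\mu^{(l)}$. By Lemma \ref{miranda}, for each $l$ there is a solution of \eqref{main} with $\mu\in[\mu^{(l+1)},\mu^{(l)}]$. It satisfies $v(0)\ge\frac12(\mu^{(l)})^{-m}$. This proves (ii).\qed

\appendix
\section{Appendix: proof of Lemma \ref{Kint}}

In any chart, $K$ is bounded and Lipschitz on $\R^n$. Also $\int|y|<\infty$, because $n\ge2$. Hence $\kappa\le C\mu$. Since $|X'|\le2/|y|$, for each $R\ge2$ we have
\begin{equation}\label{tail}
K(\xi)\Theta'=\int_{|y|\le R}\big(K(\xi+\mu y)-K(\xi)\big)X'+O(\kappa/R).
\end{equation}

(a) On $\{|y|\le R\}$ the difference in \eqref{tail} is $\mu\nabla K(a)\cdot y+o(\mu)$. By \eqref{parts}, $\int y_jX'_l=\delta_{jl}/n$. Taking $R$ large gives (a).

(b) In the chart at $q$ we have $|\nabla K(y)|\le C\min\{1,|y|\}^{\beta-1}$. Therefore
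\[
|K(\xi+u)-K(\xi)|\le C|u||\xi|^{\beta-1}+C\min\{1,|u|\}^\beta .
\]
Since $\int\min\{1,\mu|y|\}^\beta\le C\omega$, the bound on $\kappa$ follows. If $\omega=o(\mu|\xi|^{\beta-1})$, then $\mu=o(|\xi|)$. The difference in \eqref{tail} is then $\mu\nabla Q(\xi)\cdot y+o(\mu|\xi|^{\beta-1})$, and we conclude as in (a).

(c) Here $|\xi|\ge c\mu$ and $\kappa\le C\omega$. We may replace $K$ by $Q$ in the integral in \eqref{tail}, with an error $o(\omega)$. By symmetry, the $j$-th component of the resulting integral is
\[
a_j\int_{|y|\le R,\ y_j>0}\big(|\xi_j+\mu y_j|^\beta-|\xi_j-\mu y_j|^\beta\big)X_j' .
\]
The integrand has the sign of $\xi_j$. For $s,t>0$ we have $(s+t)^\beta-|s-t|^\beta\ge2st(s+t)^{\beta-2}$. Apply this to the largest $|\xi_j|$, on the set where $1/2\le y_j\le1$. The scalar product of the integral with $A\xi$ is then at least $c\mu|\xi|^\beta\sim|\xi|\omega$, with $c$ independent of $R$. Taking $R$ large proves (c).

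(d) Let $\Delta(u)=K(\xi+u)-K(\xi)-K(u)+K(0)$. Then
\[
|\Delta(u)|\le\begin{cases}C|u||\xi|^{\beta-1}&\text{if }|u|\le|\xi|,\\ C|\xi|\min\{1,|u|\}^{\beta-1}&\text{if }|u|\ge|\xi|.\end{cases}
\]
The first range contributes $O(\mu|\xi|^{\beta-1})=o(\omega)$ to $\int|\Delta(\mu y)|$.

If $\beta\le n$, the second range contributes $O(|\xi|\mu^{\beta-1})$. This is $o(\omega)$: for $\beta<n$ we have $|\xi|=o(\mu)$, and for $\beta=n$ we have $|\xi|\mu^{n-1}\le\mu|\xi|^{n-1}+\mu^n$. If $\beta>n$, the second range contributes at most
\[
C\mu^n\int_{|u|\ge|\xi|}|\xi|\min\{1,|u|\}^{\beta-1}|u|^{-2n}\,\ud u,
\]
which is $o(\mu^n)$ by dominated convergence.

So it suffices to evaluate $\int(K(\mu y)-K(0))X_0$. For $\beta<n$ this is $\mu^\beta(\int QX_0+o(1))$, and $\int QX_0=\frac\beta n\int Q$ by \eqref{parts}. For $\beta=n$, the range $1\le|y|\le1/\mu$ gives the leading term, which is $\mu^n\log(1/\mu)\,c_n\int_{|y|=1}Q\,\ud S$. For $\beta>n$, substitute $u=\mu y$ and use dominated convergence. In each case the result is $-(K(q)b_q+o(1))\omega$.\qed

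\end{document}
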